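\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newcommand{\CQFD}{\hfill$\square$}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\step}[1]{\medskip{\bf #1.}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{A local limit theorem for the whole edge of random Young diagrams, for every word length and alphabet size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The RSK diagram of a uniform word of length $n$ on $m\le\infty$ letters has a number of rows of order $N=(1/m+1/\sqrt n)^{-1}$. We show that, after an explicit change of variable, the joint probability mass function of its first $r$ rows is approximated in $\ell^1$ by the joint density of the $r$ largest points of the Airy point process. The error is $O(((r+\log N)/N)^{1/3})$, whatever the relation between $m$ and $n$. As $N\to\infty$, the approximation is valid for all numbers of rows up to $r$ if and only if $r=o(N)$.
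\\
{\bf AMS Subject Classification.} Primary: 60F05. Secondary: 60B20, 60C05, 60G55.
\end{abstract}

\section{Introduction and results}

Draw $n$ letters independently and uniformly from an ordered alphabet of size $m$. Let $R^1\ge R^2\ge\cdots$ be the row lengths of the Young diagram attached to this word by the Robinson--Schensted--Knuth (RSK) correspondence, missing rows having length $0$. The sum $V_k(n,m)=R^1+\dots+R^k$ is the largest size of a union of $k$ weakly increasing subsequences. We allow $m=\infty$, which stands for a uniform permutation, that is, for the Plancherel measure.

Let $\aaa_1>\aaa_2>\cdots$ be the Airy point process, the determinantal process with kernel
$$
K_{\Ai}(s,t)=\int_0^\infty\Ai(s+u)\Ai(t+u)\,du=\frac{\Ai(s)\Ai'(t)-\Ai'(s)\Ai(t)}{s-t},
$$
and let $p_k$ be the continuous density of $(\aaa_1,\dots,\aaa_k)$. Our starting point is the main theorem of Breton and Houdr\'e \cite{BH}, in which $\Rightarrow$ denotes convergence in law.

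\begin{theo}[\cite{BH}]\label{theo:BH}
If $m\to\infty$ and $m=o(n^{3/10}(\log n)^{-3/5})$, then for each fixed $r$,
$$
\left(\frac{V_k(n,m)-kn/m-2k\sqrt n}{n^{1/2}m^{-2/3}}\right)_{k\le r}\Rightarrow(\aaa_1+\dots+\aaa_k)_{k\le r}.
$$
\end{theo}

We remove the growth condition, replace convergence in law by a local limit theorem, and let $r$ grow as fast as possible. Put
$$
N=\Big(\frac1m+\frac1{\sqrt n}\Big)^{-1},\qquad \tau=\frac Nm=1-\frac N{\sqrt n},\qquad \xi(\ell)=\frac{\ell-n/m-2\sqrt n}{\sqrt n}.
$$
The number of nonempty rows is of order $N\asymp\min(m,\sqrt n)$. Define $Z$ for small $\xi>0$ by
\begin{equation}\label{eq:Z}
\frac43Z(\xi)^{3/2}=\int_{-\omega}^{\omega}\frac{2+\xi-2\cosh w}{1-\tau+\tau e^{-w}}\,dw,\qquad 2\cosh\omega=2+\xi .
\end{equation}
The integral is $\omega^3$ times an even analytic function of $\omega$. Hence $Z(\xi)=\xi+O(\xi^2)$ extends analytically to a disc around $0$, uniformly in $\tau\in[0,1]$. This map matches the density of rows given by the limit shape of Biane \cite{Bi} with the square-root density of the Airy process.

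Let $\xi_0>0$ be a small absolute constant, fixed in Lemma \ref{lem:CFU}. Call $Y$ \emph{admissible} if it is analytic on $|\xi|<4\xi_0$, real on the real axis, and satisfies $Y(0)=0$ and $|Y'-1|\le1/4$. The map $Z$ is admissible. For admissible $Y$, set $y(\ell)=N^{2/3}Y(\xi(\ell))$ and
$$
Q_k(\ell_1,\dots,\ell_k)=p_k\big(y(\ell_1),\dots,y(\ell_k)\big)\prod_{i=1}^ky'(\ell_i)
$$
if $\ell_1>\dots>\ell_k$ and all the $\xi(\ell_i)$ lie in $(-\xi_0,\xi_0]$. Set $Q_k=0$ otherwise. The error of the local approximation is
$$
\Delta_r(Y)=\max_{k\le r}\ \sum_{\ell\in\mathbb Z^k}\Big|\pp\big(R^1-1=\ell_1,\dots,R^k-k=\ell_k\big)-Q_k(\ell)\Big| .
$$

\begin{theo}\label{theo:main}
There are absolute constants $c,C>0$ such that, for all $n$, $m\le\infty$ and $r$ with $N\ge C$ and $1\le r\le cN$,
$$
\Delta_r(Z)\le C\Big(\frac{r+\log N}N\Big)^{1/3}.
$$
\end{theo}

The range $r=o(N)$ is optimal in every regime, and no other admissible change of variable enlarges it.

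\begin{theo}\label{theo:converse}
Along any sequence with $N\to\infty$ and $\liminf r/N>0$, and for any admissible maps $Y$ (which may vary along the sequence), $\liminf\Delta_r(Y)>0$. Consequently, when $N\to\infty$,
$$
\Delta_r(Z)\to0\quad\Longleftrightarrow\quad r=o\big(\min(m,\sqrt n)\big).
$$
\end{theo}

\begin{corol}\label{cor}
(i) For fixed $r$, whenever $n\to\infty$ and $m\to\infty$,
$$
\left(\frac{V_k(n,m)-kn/m-2k\sqrt n}{n^{1/2}N^{-2/3}}\right)_{k\le r}\Rightarrow(\aaa_1+\dots+\aaa_k)_{k\le r}.
$$
(ii) Under the assumptions of Theorem \ref{theo:main}, for $Y=Z$ and every integer $\ell$ with $\xi(\ell)\in(-\xi_0,\xi_0]$,
$$
\big|\pp(R^r-r\ge\ell)-\pp(\aaa_r\ge y(\ell))\big|\le C\Big(\frac{r+\log N}N\Big)^{1/3}.
$$
\end{corol}

Part (i) contains Theorem \ref{theo:BH}, since $N\sim m$ there. Part (ii) transfers to every row of index $o(N)$ the Gaussian fluctuations of distant Airy points, due to Soshnikov \cite{So}.

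We now compare these statements with earlier work. Johansson \cite[Theorem 1.7]{Jo} obtained the Tracy--Widom limit of $R^1$ when $m/(\log n)^{1/6}\to\infty$. For $m=\infty$ and fixed $r$, the Airy limit is due to Okounkov \cite{Ok}, to Borodin, Okounkov and Olshanski \cite{BOO}, and to Johansson \cite{Jo}. Dauvergne, Nica and Vir\'ag \cite{DNV} proved convergence to the Airy line ensemble, uniformly in the parameters, for classical models that include words of Poisson length. So Corollary \ref{cor}(i) is close to what is known, and it is not the main point. Deslandes and Houdr\'e \cite{DH} gave rates for the Brownian approximation behind Theorem \ref{theo:BH}. Bogachev and Su \cite{BS} proved Gaussian fluctuations at a given point of a Plancherel diagram. All these are weak limit theorems, or distribution function estimates. Theorem \ref{theo:main} controls every event involving any vanishing proportion of the top rows. For permutations, this means $o(\sqrt n)$ rows.

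The proof of Theorem \ref{theo:main} has three steps. We first compare, in trace norm, the Charlier kernel of \cite{Jo} with the Airy kernel sampled on a lattice. The tool is the classical method of Chester, Friedman and Ursell \cite{CFU} and Bleistein \cite{Bl}. Trace norms were used to compare counting statistics of determinantal processes in \cite{CT}. We then remove the Poissonization in total variation, by combining the Stein--Chen equation \cite{Ch} with the operators that add and remove a box; see \cite{Fu} for another use of Stein's method on Young diagrams. Finally, we identify the sampled Airy density by a quadrature estimate and a coupling of Lyons \cite{Ly}.

Theorem \ref{theo:converse} rests on the fact that fixing the number of boxes suppresses one mode of the global fluctuations. This is familiar from Kerov's central limit theorem \cite{IO} and its analogue for words \cite{Me}. We derive the form we need from the theorem of Breuer and Duits \cite{BD}, and compare it with that of Basor and Widom \cite{BW}.

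Section \ref{sec:main} proves Theorem \ref{theo:main} and Corollary \ref{cor}, Section \ref{sec:converse} proves Theorem \ref{theo:converse}, and Section \ref{sec:remarks} lists what is left open.

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

Below, $c$ and $C$ are absolute constants, $N$ is large, and $\|\cdot\|_1,\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. The operator $u\otimes v$ has kernel $u(s)v(t)$, without conjugation.

We may assume $m<\infty$, here and in Section \ref{sec:converse}. Indeed, let $m\to\infty$ with $n$ fixed. The law of the diagram tends to the Plancherel measure, $Z$ converges, and $\xi(\ell)$ increases to its limit, so that the condition $\xi(\ell)\in(-\xi_0,\xi_0]$ stabilizes. All the quantities in our statements therefore converge.

We use the standard bounds
\begin{equation}\label{eq:Ai}
|\Ai^{(j)}(s)|\le C(1+|s|)^{(2j-1)/4}e^{|\im s|\,|s|^{1/2}}\qquad(s\in\mathbb C,\ j=0,1),
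\end{equation}
and the decay $O(e^{-c|s|^{3/2}})$ of both functions for $|\arg s|\le\pi/4$. The function $K_{\Ai}(s,s)$ is decreasing. It is of order $(1+|s|)^{1/2}$ for $s\le0$, and is $O(e^{-cs^{3/2}})$ for $s\ge0$.

\step{Poissonization}
Write $\pp_j$ for the law of the diagram of a word of length $j$, and $\pp^*$ for its law when the length $\nu$ is Poisson with mean $n$. Appending a letter adds one box, and $\pp^*(\nu\le n)$ and $\pp^*(\nu>n)$ both exceed $1/3$. So for a function $F\ge0$ of the diagram,
\begin{equation}\label{eq:mono}
\ee_nF\le3\ee^*F\ \text{ if $F$ is monotone},\qquad \ee_{n+1}F\le3\ee^*F\ \text{ if $F$ is nondecreasing}.
\end{equation}

Encode the diagram by the points $h_i=R^i+m-i\in\mathbb N$, $i\le m$. Put $a=n/m$ and
$$
x_*=(\sqrt a+\sqrt m)^2=\frac{mn}{N^2},\qquad \xi_x=\xi(x-m)=\frac{x-x_*}{\sqrt n}.
$$
From now on $y$ and $Q_k$ are regarded as functions of $x=\ell+m$. By \cite[Proposition 1.5]{Jo}, under $\pp^*$ the set $h=\{h_i\}$ is the Charlier ensemble. That is, $\pp^*(h)=\det[\varphi_{k-1}(h_i)]^2_{i,k\le m}$, where
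$$
\varphi_k(x)=\Big(\frac{k!\,e^{-a}a^{x-k}}{x!}\Big)^{1/2}\frac1{2\pi i}\oint e^{-az}(1+z)^x\frac{dz}{z^{k+1}}
$$
are the orthonormal Charlier functions. So $h$ is determinantal, and its kernel is the projection $K=\sum_{k<m}\varphi_k\otimes\varphi_k$.

Let $(bf)(x)=\sqrt{x+1}f(x+1)$, so that $b^*b$ is multiplication by $x$. The classical ladder relations read
\begin{equation}\label{eq:ladder}
(b-\sqrt a)\varphi_k=\sqrt k\,\varphi_{k-1},\qquad (b^*-\sqrt a)\varphi_k=\sqrt{k+1}\,\varphi_{k+1}.
\end{equation}
Thus $H=(b^*-\sqrt a)(b-\sqrt a)$ satisfies $H\varphi_k=k\varphi_k$. Writing $\xi$ also for multiplication by $\xi_x$, we get
\begin{align}
\xi\varphi_k&=\sqrt{\tfrac{k+1}m}\,\varphi_{k+1}+\Big(\tfrac{k-m}{\sqrt n}-2\Big)\varphi_k+\sqrt{\tfrac km}\,\varphi_{k-1},\label{eq:rec}\\
(\xi_x-\xi_{x'})K(x,x')&=W(x,x'):=\varphi_m(x)\varphi_{m-1}(x')-\varphi_{m-1}(x)\varphi_m(x').\label{eq:CD}
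\end{align}

\step{Airy approximation}
Regard $\Psi=n^{1/4}(\varphi_m,\varphi_{m-1})^t$ as an analytic function of $\xi$, the Charlier polynomials being evaluated at complex $x$. Let
$$
\psi(\xi)=\big(N^{1/6}\Ai(N^{2/3}Z(\xi)),\ N^{-1/6}\Ai'(N^{2/3}Z(\xi))\big)^t .
$$

\begin{lemme}\label{lem:CFU}
If $\xi_0$ is small enough, then for $|\xi|<4\xi_0$ and $|\im\xi|\le1/N$,
$$
\Psi=\gamma M\psi+O(N^{-5}).
$$
The scalar $\gamma$ and the $2\times2$ matrix $M$ are analytic on the whole disc $|\xi|<4\xi_0$. They satisfy $\gamma=1+O(1/N)$, $M=O(1)$, $\det M=1$ and $M_{11}(0)-M_{21}(0)=O(1/N)$.
\end{lemme}

\noindent{\it Proof.}
Put $z=z_0e^w$ with $z_0=m/\sqrt n$. Let $\Phi(w)=-az+x\log(1+z)-m\log z$ and $q(x)^2=m!\,e^{-a}a^{x-m}/\Gamma(x+1)$. Then
$$
\varphi_{m-j}(x)=\frac{q(x)}{2\pi i}\int e^{\Phi(w)+jw}dw\quad(j=0,1),\qquad
\Phi'(w)=-N\,\frac{2\cosh w-2-\xi}{1-\tau+\tau e^{-w}},
$$
where the $z$-contour surrounds $0$ and does not cross the cut $(-\infty,-1]$.

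The critical points $\pm\omega$ of $\Phi$ merge at $\xi=0$. The theorem of \cite{CFU}, in the version with parameters of \cite{Le}, provides an analytic change of variable $w=w(u,\xi)$ near the origin. It satisfies $w(0,0)=0$, $w_u(0,0)=1$, $w(\pm\sqrt Z,\xi)=\pm\omega$ and
$$
\Phi=\bar\Phi-N(u^3/3-Zu),\qquad \bar\Phi=\tfrac12(\Phi(\omega)+\Phi(-\omega)),
$$
with $Z$ given by \eqref{eq:Z}. The neighbourhood and the bounds are uniform, because $\Phi'/N$ is analytic in $(w,\xi,\tau)$ and $\tau$ ranges over a compact set.

Fix a small $u_0>0$, and let $\mathcal C$ be the polygonal line through $-u_0-iu_0$, $-iu_0$, $iu_0$, $-u_0+iu_0$. For small $\xi_0$ and $\xi$ as in the statement, $|e^{\Phi-\bar\Phi}|$ is $O(1)$ on $\mathcal C$ and $O(e^{-cN})$ near its ends. Complete the image of $\mathcal C$ to a contour as follows. Join its ends to the conjugate points $w(-u_0\pm iu_0,0)$ by short segments. Continue along the circle $|z|=z_1$ through these points, where $z_1\le(1-c)z_0$. If $z_1>1$, finish along both sides of $[-z_1,-1]$.

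For real $x$, the derivative of $\re\Phi$ with respect to $\cos(\arg z)$ on the circle is $z_1(x|1+z|^{-2}-a)$. This is positive, since $x/a=(1+z_0)^2+z_0\xi>(1+z_1)^2$. On the cut, $|z|\,\partial_{|z|}\re\Phi\ge x-m\ge1$. Allowing $|\im\xi|\le1/N$ changes $\re\Phi$ by $O(1)$, because then $|\im x|\le1+1/z_0$, while $|\arg(1+z)|\le\pi\min(1,z_0)$. So the added pieces contribute $O(e^{-cN})$ to $\int e^{\Phi-\bar\Phi+jw}dw$.

On $\mathcal C$, write the amplitude as $e^{jw}w_u=\alpha_j(\xi)+\tilde\alpha_j(\xi)u+(u^2-Z)G_j(u,\xi)$, with analytic terms. Integrate the last term by parts, which gains a factor $1/N$, and repeat this six times. Extending $\mathcal C$ along the rays $\arg u=\pm3\pi/4$ costs $O(e^{-cN})$ and turns the remaining integrals into Airy integrals. We obtain
$$
\Psi=n^{1/4}N^{-1/2}q\,e^{\bar\Phi}\big(M^0\psi+O(N^{-5})\big),\qquad
M^0=\begin{pmatrix}\alpha_0&\tilde\alpha_0\\ \alpha_1&\tilde\alpha_1\end{pmatrix}+O(1/N),
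$$
with $M^0$ analytic on the disc and $\alpha_0(0)=\alpha_1(0)=1$.

It remains to compute the normalization. Differentiating the normal form twice gives $w_u(\pm\sqrt Z,\xi)^2=(1-\tau+\tau e^{\mp\omega})\sqrt Z/\sinh\omega$. Therefore
$$
\alpha_0\tilde\alpha_1-\tilde\alpha_0\alpha_1=w_u(\sqrt Z,\xi)\,w_u(-\sqrt Z,\xi)\frac{\sinh\omega}{\sqrt Z}=\sqrt{1+\tau(1-\tau)\xi}=\sqrt{x/x_*}.
$$
The points $z_\pm=z_0e^{\pm\omega}$ satisfy $z_+z_-=m/a$, $a(z_++z_-)=x-a-m$ and $(1+z_+)(1+z_-)=x/a$. Stirling's formula then gives $q^2e^{2\bar\Phi}=\sqrt{m/x}\,(1+O(1/N))$. Since $\sqrt{m/x_*}=N/\sqrt n$, the lemma follows with $M=\pm M^0/\sqrt{\det M^0}$.
\CQFD

\step{Comparison of the kernels}
Let $C_0$ be a large absolute constant. In what follows,
$$
C_0N^{-1}\log N\le\delta^3\le c,\qquad I=\{x\in\mathbb N:|\xi_x|\le\delta^2\},\qquad \chi=\varphi_m-\varphi_{m-1}.
$$
By \eqref{eq:Ai}, on the real axis $\psi_1^2\le C(N^{-2/3}+|\xi|)^{-1/2}$ and $\psi_2^2\le C(N^{-2/3}+|\xi|)^{1/2}$. The spacing of the $\xi_x$ is $n^{-1/2}\le1/N$. Hence $n^{-1/2}\sum_I\psi_1^2\le C\delta$ and $n^{-1/2}\sum_I\psi_2^2\le C\delta^3$, and Lemma \ref{lem:CFU} gives
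\begin{equation}\label{eq:mass}
\sum_I(\varphi_m^2+\varphi_{m-1}^2)\le C\delta,\qquad\sum_I\chi^2\le C\delta^3 .
\end{equation}
These two bounds also hold, trivially, when $\delta^3>c$.

For $Y=Z$, define the sampled Airy kernel $K^Z(x,x')=\sqrt{y'(x)y'(x')}\,K_{\Ai}(y(x),y(x'))$. It is nonnegative definite, and
\begin{equation}\label{eq:trZ}
\sum_IK^Z(x,x)\asymp N\delta^3,\qquad\sum_{\delta^2/4\le\xi_x\le\xi_0}K^Z(x,x)\le Ce^{-cN\delta^3}\le\delta .
\end{equation}

\begin{lemme}\label{lem:kernel}
On $\ell^2(I)$, $\|K-K^Z\|_1\le C\delta$.
\end{lemme}

\noindent{\it Proof.}
Suppose that $k(\xi,\xi')$, $\partial_1k$, $\partial_2k$ and $\partial_1\partial_2k$ are bounded by $B$ on $[-\delta^2,\delta^2]^2$. Then the kernel $u(x)k(\xi_x,\xi_{x'})v(x')$ has trace norm at most $CB\|u\|\|v\|$. Indeed, the fundamental theorem of calculus in both variables writes it as an integral of kernels of rank one.

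With $\xi=\xi_x$ and $\xi'=\xi_{x'}$, we have
$$
K=\frac{\det[\Psi(\xi),\Psi(\xi')]}{\sqrt n\,(\xi-\xi')},\qquad
K^Z=\frac{\sqrt{Z'(\xi)Z'(\xi')}\,\det[\psi(\xi),\psi(\xi')]}{\sqrt n\,(Z(\xi)-Z(\xi'))},
$$
the diagonal values being given by continuity. Replace $\Psi$ by $\gamma M\psi$. Since $\psi=O(N^{1/6})$ for $|\im\xi|\le1/N$, the determinant changes by an analytic function which is $O(N^{-4})$ there and vanishes on the diagonal. By Cauchy's estimates, its quotient by $\xi-\xi'$ satisfies the above hypothesis with $B=O(1/N)$. Taking $u=v=n^{-1/4}$, the replacement costs $O(1/N)$ in trace norm.

Next, $\det[M(\xi)\psi(\xi),M(\xi')\psi(\xi')]=\det[\psi(\xi),M(\xi)^{-1}M(\xi')\psi(\xi')]$. The functions
$$
\frac{M(\xi)^{-1}M(\xi')-1}{\xi-\xi'}\qquad\text{and}\qquad\frac1{\xi-\xi'}-\frac{\sqrt{Z'(\xi)Z'(\xi')}}{Z(\xi)-Z(\xi')}
$$
are analytic and bounded on a fixed bidisc. Taking $u$ and $v$ among the $n^{-1/4}\psi_j$, we see that the kernel built on $M\psi$ is within $C\delta$ of $K^Z$. Finally, by \eqref{eq:trZ}, the two factors $\gamma$ cost at most $CN^{-1}\cdot N\delta^3$.
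\CQFD

\step{Tails}
We claim that
\begin{equation}\label{eq:tails}
\ee^*\#\{i:\xi_{h_i}>\delta^2\}\le C\delta,\qquad\ee^*\#\{i:\xi_{h_i}\ge-\delta^2\}\asymp N\delta^3 .
\end{equation}
The second estimate follows from the first, Lemma \ref{lem:kernel} and \eqref{eq:trZ}. For the first, let $\beta=b-\sqrt{x_*}$. Expanding gives $H-m-N\xi=\tau\beta^*\beta\ge0$. Let $f$ vanish for $\xi_x\le\delta^2/3$, equal $1$ for $\xi_x\ge2\delta^2/3$, and be affine in between. Then
$$
\langle f\varphi_k,(H-m)f\varphi_k\rangle=(k-m)\|f\varphi_k\|^2+\sum_x\sqrt{a(x+1)}\,(f(x+1)-f(x))^2\varphi_k(x)\varphi_k(x+1).
$$
Sum over $k<m$, and use $\sqrt{ax_*}=n/N$ and $2|K(x,x+1)|\le K(x,x)+K(x+1,x+1)$. This gives
$$
N\delta^2\tr(f^2K)\le\frac C{N\delta^4}\sum_{\delta^2/4\le\xi_x\le\delta^2}K(x,x).
$$
The last sum is at most $C\delta$ by Lemma \ref{lem:kernel} and \eqref{eq:trZ}. Since $N\delta^3\ge1$, the claim follows.

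\step{De-Poissonization}

\begin{lemme}\label{lem:dep}
If $F$ depends only on $h\cap I$ and $|F|\le1$, then $|\ee_nF-\ee^*F|\le C\delta$.
\end{lemme}

\noindent{\it Proof.}
Identify functions of $h$ with elements of $\bigwedge^m\ell^2(\mathbb N)$. Up to sign, $\Omega(h)=\pp^*(h)^{1/2}$ is $\varphi_0\wedge\dots\wedge\varphi_{m-1}$. For an operator $O$ on $\ell^2(\mathbb N)$, let $\widehat O$ be the sum of its actions on the $m$ factors. Expanding in the basis $(\varphi_k)$ shows that
\begin{equation}\label{eq:slater}
\|\widehat O\Omega-\tr(OK)\Omega\|=\|(1-K)OK\|_2 .
\end{equation}
Let $D=\widehat b/\sqrt{mn}$. By \eqref{eq:ladder} and \eqref{eq:slater}, $D\Omega=\Omega$. Moreover $b^*b=H-a+\sqrt a(b+b^*)$ and $\sum h_i=\nu+\binom m2$, whence $D^*\Omega=(\nu/n)\Omega$.

Let $\pi_j=\pp^*(\nu=j)$ and $v(0)=0$. Put $v(j+1)=\pp^*(\nu\le j)/\pi_j$ for $j<n$, and $v(j+1)=-\pp^*(\nu>j)/\pi_j$ for $j\ge n$. Log-concavity of $\pi$ gives $|v|\le1/\pi_n\le C\sqrt n$, and $v$ solves the Stein--Chen equation
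\begin{equation}\label{eq:stein}
\frac jn\,v(j)-v(j+1)=\frac{\ind_{j=n}}{\pi_n}-1 .
\end{equation}
Therefore $\ee_nF-\ee^*F=\langle F\Omega,(v(\nu)D^*-v(\nu+1)D)\Omega\rangle$.

Let $g(x)=g_0(\xi_x/\delta^2)$, where $g_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. Let $D_g=\widehat{gb}/\sqrt{mn}$. The operator $D-D_g$ lowers $\nu$ by one and moves only points outside $I$, so it commutes with $F$. Its two contributions therefore cancel, and
\begin{equation}\label{eq:two}
\ee_nF-\ee^*F=\langle F\Omega,v(\nu)(D_g^*-D_g)\Omega\rangle+\ee^*\big[F\,(v(\nu)-v(\nu+1))\,G\big],\qquad G=\frac{D_g\Omega}\Omega .
\end{equation}

Consider the second term. The entries of $D_g$ and $D-D_g$ are nonnegative, since a move by one step preserves the order of the points. So $0\le G\le1$. Each nonzero entry of $D_g$ is at most $C\sqrt{x_*/(mn)}=C/N$, and it corresponds to moving a point counted by $\mathcal N=\#\{i:\xi_{h_i}\ge-3\delta^2\}$. The Cauchy--Schwarz inequality gives
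$$
\ee^*G\le CN^{-1}\ee^*\mathcal N,\qquad\ee_nG\le CN^{-1}(\ee_n\mathcal N\,\ee_{n+1}\mathcal N)^{1/2}.
$$
Both are $O(\delta^3)$, by \eqref{eq:mono} and by \eqref{eq:tails} for $2\delta$. By \eqref{eq:stein}, $|v(j)-v(j+1)|\le1+C|j-n|/\sqrt n+\ind_{j=n}/\pi_n$. So the second term in \eqref{eq:two} is at most $C(\ee^*G)^{1/2}+\ee_nG\le C\delta^{3/2}$ in absolute value.

For the first term, $gb-b^*g=g\beta-\beta^*g$ is real and antisymmetric, so its product with $K$ has trace $0$. By \eqref{eq:slater}, the first term is at most $Cm^{-1/2}\|[g\beta,K]\|_2$ in absolute value.

Write $d_f(x,x')=(f(x)-f(x'))/(\xi_x-\xi_{x'})$, extended by continuity. From \eqref{eq:ladder}--\eqref{eq:CD},
$$
[g,K]=d_gW,\quad[\beta,K]=-\sqrt m\,\varphi_{m-1}\otimes\varphi_m,\quad\beta^*\varphi_{m-1}=\sqrt m\,\chi,\quad\beta^*\varphi_m=\sqrt m(\xi\varphi_m+\chi).
$$
Since $g(x)+\xi_{x'}d_g=d_{\xi g}$, the kernel of $[g\beta,K]=g[\beta,K]+[g,K]\beta$ is
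\begin{equation}\label{eq:comm}
\sqrt m\,d_g\,\chi(x)\chi(x')-\sqrt m\,d_{\xi g}\,\varphi_{m-1}(x)\varphi_m(x')+\big(d_g(x,x'-1)-d_g(x,x')\big)\sqrt{x'}\,W(x,x'-1).
\end{equation}
Let $\theta(x,x')=(\delta^2+|\xi_x|+|\xi_{x'}|)^{-1}$ if $\min(|\xi_x|,|\xi_{x'}|)\le4\delta^2$, and $\theta=0$ otherwise. Then $|d_g|\le C\theta$ and $|d_{\xi g}|\le C\delta^2\theta$. The difference in the last term of \eqref{eq:comm} is at most $Cn^{-1/2}\delta^{-2}\theta(x,x'-1)$, and $x'\le x_*(1+|\xi_{x'}|)$. Summing \eqref{eq:mass} over dyadic scales gives
$$
\sum_x\frac{(1+|\xi_x|)(\varphi_m^2+\varphi_{m-1}^2)}{(\delta^2+|\xi_x|)^2}\le C\delta^{-3},\qquad\sum_x\frac{(1+|\xi_x|)\chi^2}{(\delta^2+|\xi_x|)^2}\le C\delta^{-1}.
$$
Use \eqref{eq:mass} for the variable with $|\xi|\le4\delta^2$, and these bounds for the other one. Note also that $W=\chi\otimes\varphi_m-\varphi_m\otimes\chi$. The three terms of \eqref{eq:comm} then have Hilbert--Schmidt norms at most $C\sqrt m\,\delta$, $C\sqrt m\,\delta$ and $C\sqrt m/(N\delta^2)\le C\sqrt m\,\delta$.
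\CQFD

\step{Sampling the Airy density}
In this paragraph $Y$ is any admissible map. In $L^2(0,\infty)$, let $\kappa_s=\Ai(s+\cdot)$, so that $\langle\kappa_s,\kappa_t\rangle=K_{\Ai}(s,t)$. Define
$$
V(x)=y'(x)\,\kappa_{y(x)}\otimes\kappa_{y(x)},\qquad A_x=\sum_{x'\ge x,\ \xi_{x'}\le\xi_0}V(x'),\qquad B_x=\int_{y(x)}^\infty\kappa_s\otimes\kappa_s\,ds .
$$
The Airy transform is unitary, so $0\le B_x\le1$. The density $p_k(s_1,\dots,s_k)$ is the Janossy density of the interval $[s_k,\infty)$. The standard formula for the latter (see \cite{BoSo}) reads
\begin{equation}\label{eq:jan}
Q_k(x_1,\dots,x_k)=[t_1\cdots t_k]\,\det\Big(1-B_{x_k}+\sum_{i\le k}t_iV(x_i)\Big),
\end{equation}
where $[t_1\cdots t_k]$ extracts a coefficient.

We first record a crude bound. Let $Q_k(x_k=x)$ be the mass of $Q_k$ on $\{x_k=x\}$, and let $\mu(x)=\tr B_x$. Then $\tr A_{x+1}\le2\mu(x)$, because $K_{\Ai}(s,s)$ decreases and $\max y'/\min y'\le5/3$. For $z>0$,
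\begin{equation}\label{eq:chernoff}
\sum_kz^{k-1}Q_k(x_k=x)=\partial_t\det\big(1-B_x+zA_{x+1}+tV(x)\big)\le\tr V(x)\;e^{1+(2z-1)\mu(x)} .
\end{equation}
Indeed, the derivative is $\tr V(x)$ times the determinant of the compression of $1-B_x+zA_{x+1}\ge0$ to $\kappa_{y(x)}^\perp$, and $\det O\le e^{\tr(O-1)}$ for $O\ge0$.

Let $I^+=\{x\in\mathbb N:-\delta^2\le\xi_x\le\xi_0\}$, $\rho=N\delta/\sqrt n\le\delta$ and $L=\delta^2\sqrt n$.

\begin{lemme}\label{lem:quad}
For $x\in I^+$, $\|A_x-B_x\|_1\le C\delta$.
\end{lemme}

\noindent{\it Proof.}
Let $\bar x=\max I$. The parts of $A_x$ and $B_x$ coming from beyond $\bar x$ have trace $O(e^{-cN\delta^3})$. So we may discard them and assume $x\in I$. Put $T=N^{2/3}\delta^2$. By \eqref{eq:Ai} and the decay of $\Ai$, we have $\|\kappa_s\|^2\le C\sqrt T\,e^{C\sqrt T|\im s|}$ for complex $|s|\le3T$. Hence the analytic function $V$ satisfies
\begin{equation}\label{eq:V}
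\|V(z)\|_1\le C\rho\,e^{C\rho|\im z|}\qquad(|\xi_z|\le2\delta^2).
\end{equation}
Let $\mathcal C_\pm$ be the upper and lower halves of the rectangle with sides $\re z=x-\frac12$, $\re z=\bar x+\frac12$ and $\im z=\pm L$, both oriented from left to right. The residue theorem gives
\begin{equation}\label{eq:AP}
\sum_{x'=x}^{\bar x}V(x')-\int_{x-1/2}^{\bar x+1/2}V(s)\,ds=\int_{\mathcal C_+}\frac{V(z)\,dz}{e^{-2\pi iz}-1}+\int_{\mathcal C_-}\frac{V(z)\,dz}{e^{2\pi iz}-1}.
\end{equation}
On these contours the denominators are at least $ce^{2\pi|\im z|}$ in modulus, and $C\rho\le\pi$. So the right side has trace norm at most $C\rho(1+Le^{-\pi L})\le C\rho$. Moving the lower limit of the integral to $x$ costs another $C\rho$.
\CQFD

\step{Final bound}
We need the following elementary inequality. If $0\le K_1,K_2\le1$ are symmetric kernels on a finite set, then their determinantal laws satisfy
\begin{equation}\label{eq:TV}
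\sum_S|\pp_{K_1}(S)-\pp_{K_2}(S)|\le2\|K_1-K_2\|_1 .
\end{equation}
To see this, recall that $\pp_{K'}(S)=(-1)^{|S^c|}\det(K'-\ind_{S^c})$. Let $e$ be a unit vector and $\Pi=1-e\otimes e$. The derivative of $\pp_{K'}(S)$ in the direction $e\otimes e$ is a minor that depends on $K'$ only through $\Pi K'\Pi$. It thus equals $\pp_{\Pi K'\Pi+e\otimes e}(S)-\pp_{\Pi K'\Pi}(S)$, a difference of two probability laws. Diagonalizing $K_2-K_1$ and integrating along the segment from $K_1$ to $K_2$ gives \eqref{eq:TV}.

Now take $Y=Z$, $N\delta^3=C_0(r+\log N)$ and $k\le r$. Let $x_0=\min I$, let $E$ be the positive part of $A_{x_0}-1$, and put $U=(1+E)^{-1/2}$. Since $B_{x_0}\le1$, Lemma \ref{lem:quad} gives $\tr E\le C\delta$. For $x\in I^+$ put $w_x=\sqrt{y'(x)}\,U\kappa_{y(x)}$. Then $\sum w_x\otimes w_x=UA_{x_0}U\le1$. So $\widetilde K(x,x')=\langle w_x,w_{x'}\rangle$ is the kernel of a determinantal process $\mathcal X$ on $I^+$. Moreover $K^Z-\widetilde K$ is nonnegative, with trace $\tr(A_{x_0}(1-U^2))=\tr E$.

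By \eqref{eq:TV} and Lemmas \ref{lem:kernel} and \ref{lem:dep}, the laws of $\mathcal X\cap I$ and of $h\cap I$ under $\pp_n$ are within $C\delta$ in total variation. By \eqref{eq:trZ}, \eqref{eq:tails} and \eqref{eq:mono}, each process has a point to the right of $I$ with probability at most $C\delta$. Also, $|\mathcal X|$ is a sum of independent Bernoulli variables with total mean at least $cN\delta^3$. Hence $\pp(|\mathcal X|<r)\le e^{r-cN\delta^3}\le1/N$ if $C_0$ is large.

Let $P_k(x_1,\dots,x_k)$ be the probability that $\mathcal X$ has at least $k$ points and that the $k$ largest are $x_1>\dots>x_k$. We have shown that $P_k$ is within $C\delta$ in $\ell^1$ of the law of $(h_1,\dots,h_k)$ under $\pp_n$. It remains to compare $P_k$ with $Q_k$.

By \eqref{eq:chernoff} with $z=1/4$, the mass of $Q_k$ on $\{x_k<x_0\}$ is at most
$$
C4^k\sum_{x<x_0}\tr V(x)\,e^{-\mu(x)/2}\le C4^re^{-cN\delta^3}\le C/N .
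$$
Suppose now that $x_k=x\in I^+$. By Lemma \ref{lem:quad},
$$
U(1-B_x)U=1-\sum_{x'\ge x}w_{x'}\otimes w_{x'}+E_x,\qquad\|E_x\|_1\le C\delta .
$$
Diagonalize $E_x=\sum_j\epsilon_je_j\otimes e_j$. For a finite set $J$ of indices, let $\Pi_J$ be the projection orthogonal to the $e_j$, $j\in J$. Let $\mathcal X^J$ be the determinantal process with kernel $\langle\Pi_Jw_{x'},\Pi_Jw_{x''}\rangle$; it depends on $x$ through the $e_j$. Conjugate the operator in \eqref{eq:jan} by $U$ and expand the determinant in the $\epsilon_j$. This gives
\begin{equation}\label{eq:expand}
\frac{Q_k(x_1,\dots,x_k)}{\det(1+E)}=\sum_J\Big(\prod_{j\in J}\epsilon_j\Big)\,\pp\big(\mathcal X^J\cap[x,\infty)=\{x_1,\dots,x_k\}\big).
\end{equation}
The term $J=\emptyset$ is $P_k(x_1,\dots,x_k)$.

Lyons \cite[Theorem 6.2]{Ly} proved that the determinantal processes of two nested orthogonal projections on a finite set can be coupled so as to be nested. In the span of the $w_{x'}$ and the $e_j$, $j\in J$, add finitely many vectors to the family $(w_{x'})$ so that $\sum w\otimes w$ becomes the identity. The Gram matrices of the $w$ and of the $\Pi_Jw$ are then nested projections whose ranks differ by $|J|$. Restricting the coupling to $I^+$, we get $\mathcal X^J\subset\mathcal X$ and $|\mathcal X\setminus\mathcal X^J|\le|J|$. Hence
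$$
\pp(\text{the $k$th largest point of $\mathcal X^J$ is }x)\le\sum_{i=0}^{|J|}\pp(\text{the $(k+i)$th largest point of $\mathcal X$ is }x).
$$
The right side depends on $J$ only through $|J|$, and its sum over $x$ is at most $|J|+1$. Also $\sum_{|J|=l}\prod_{j\in J}|\epsilon_j|\le(C\delta)^l/l!$, uniformly in $x$. So the terms $J\ne\emptyset$ in \eqref{eq:expand} have total $\ell^1$ norm at most $\sum_{l\ge1}(l+1)(C\delta)^l/l!=O(\delta)$. Since $\det(1+E)=1+O(\delta)$, Theorem \ref{theo:main} is proved.
\CQFD

\step{Proof of Corollary \ref{cor}}
For fixed $r$, the image of $Q_r$ under $y$ is a Riemann sum for $p_r$, with mesh $O(N^{-1/3})$, on a domain that exhausts the space. By Theorem \ref{theo:main}, $(y(h_i))_{i\le r}\Rightarrow(\aaa_i)_{i\le r}$. Part (i) follows, since $Z(\xi)=\xi+O(\xi^2)$ and $n^{1/2}N^{-2/3}\to\infty$.

For (ii), let $x\in I^+$. The numbers of points of $\mathcal X$ in $[x,\infty)$ and of the Airy process in $[y(x),\infty)$ are sums of independent Bernoulli variables. Their parameters are the eigenvalues of $UA_xU$ and of $B_x$. By Lidskii's inequality, the two ordered sequences are at $\ell^1$ distance at most $\|UA_xU-B_x\|_1\le C\delta$. So the two counts can be coupled to agree with probability $1-C\delta$, which gives (ii). For $x<x_0$, both probabilities in (ii) are at least their values at $x_0$, which are $1-O(\delta)$.
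\CQFD

\section{Proof of Theorem \ref{theo:converse}}\label{sec:converse}

Suppose that $\Delta_r(Y)\to0$ along a sequence with $N\to\infty$ and $r\ge\varepsilon N$. As $\Delta_r$ increases with $r$, we may take $r=\lceil\varepsilon N\rceil$ with $\varepsilon$ small. By Montel's theorem, we may assume that $Y$ converges locally uniformly to an admissible map $Y_\infty$. Fix $\delta>0$ with $\delta^3/\varepsilon$ small, and a real smooth function $f$ supported in $(-\delta^2/4,\delta^2/4)$. Constants may now depend on $\varepsilon$, $\delta$ and the test functions, except in the factors $e^{C\rho|\im z|}$. Set
$$
S_f=\sum_if(\xi_{h_i}),\qquad\Sigma_f=\sum_j(f\circ Y^{-1})(N^{-2/3}\aaa_j),\qquad\tilde f(\phi)=f(2\cos\phi-2),
$$
where $f\circ Y^{-1}$ is extended by $0$. We show that $S_f$ and $\Sigma_f$ are asymptotically Gaussian, that our assumption forces their limiting variances to agree, and that this cannot hold for all $f$.

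\step{Fluctuations of the diagram}
Let $\hat f_k=\frac1\pi\int_0^\pi\tilde f(\phi)\cos k\phi\,d\phi$. By \eqref{eq:rec}, the entries of the Jacobi matrix of $\xi$ near the index $m$ converge to those of the Laurent matrix with symbol $z+z^{-1}-2$. In this situation, \cite[Corollary 2.2]{BD} states that for every real polynomial $P$,
$$
S_P-\ee^*S_P\Rightarrow\mathcal N\Big(0,\sum_{k\ge1}k\hat P_k^2\Big)\quad\text{under }\pp^* .
$$
By \eqref{eq:CD}, $\Var^*S_{f-P}=\frac12\sum d_{f-P}^2W^2\le2\sum_{x,x'}d_{f-P}(x,x')^2\varphi_m(x)^2\varphi_{m-1}(x')^2$. By \eqref{eq:rec}, the laws of $\xi_x$ under the weights $\varphi_m^2$ and $\varphi_{m-1}^2$ converge, with all their moments, to the arcsine law on $[-4,0]$. Thus $\limsup\Var^*S_{f-P}\le2\sup_{[-4,0]}|f'-P'|^2$. The central limit theorem therefore extends to all linear combinations of $f$ and $\xi$.

Now $S_\xi-\ee^*S_\xi=(\nu-n)/\sqrt n$, with $\hat\xi_1=1$ and $\hat\xi_k=0$ for $k\ge2$. Adding a box changes $S_f$ by at most $\|f'\|_\infty/\sqrt n$. Condition on $|\nu-n|\le\eta\sqrt n$, pass to the limit, and then let $\eta\to0$. It follows that, under $\pp_n$, $S_f-\ee^*S_f$ is asymptotically centered Gaussian with variance $\sum_{k\ge2}k\hat f_k^2$. Integrating by parts and summing the Fourier series, we get $|\ee_ne^{iS_f}|\to e^{-\sigma_1^2/2}$, where
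\begin{equation}\label{eq:s1}
\sigma_1^2=\frac1{2\pi^2}\iint_{[0,\pi]^2}\Big(\log\Big|\frac{v_1+v_2}{v_1-v_2}\Big|-2\sin\phi_1\sin\phi_2\Big)d\tilde f(\phi_1)\,d\tilde f(\phi_2),\qquad v_j=\tan\frac{\phi_j}2 .
\end{equation}

\step{Fluctuations of the Airy process}
Basor and Widom \cite{BW} proved that, for a real Schwartz function $F$ and $T\to\infty$,
$$
\Big|\ee\,e^{i\sum_jF(\aaa_j/T)}\Big|\to\exp\Big(-\frac12\int_0^\infty t\,G(t)^2dt\Big),\qquad G(t)=\frac1{2\pi}\int_{\mathbb R}e^{itu}F(-u^2)\,du .
$$
We apply this to $F=f\circ Y_\infty^{-1}$. To replace $Y_\infty$ by $Y$, note that for $F$ supported in $[-1,1]$ and $T\ge1$,
$$
\Var\sum_jF(\aaa_j/T)=\frac12\iint\big(F(s/T)-F(t/T)\big)^2K_{\Ai}(s,t)^2\,ds\,dt\le C\|F\|_{C^1}^2 .
$$
The inequality follows from \eqref{eq:Ai}, since the difference quotient of $F(\cdot/T)$ is at most $C\|F\|_{C^1}/(T+|s|+|t|)$ and vanishes when $|s|,|t|>T$. Finally, integrate by parts in $G$ and use $\int_0^\infty\sin(tu_1)\sin(tu_2)\frac{dt}t=\frac12\log\big|\frac{u_1+u_2}{u_1-u_2}\big|$. We get $|\ee e^{i\Sigma_f}|\to e^{-\sigma_2^2/2}$, where
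\begin{equation}\label{eq:s2}
\sigma_2^2=\frac1{2\pi^2}\iint\log\Big|\frac{u_1+u_2}{u_1-u_2}\Big|\,d\tilde f(\phi_1)\,d\tilde f(\phi_2),\qquad u_j=\sqrt{-Y_\infty(2\cos\phi_j-2)} .
\end{equation}

\step{Averaging over the last row}
We now prove that $\ee_ne^{iS_f}-\ee e^{i\Sigma_f}\to0$. The error in Lemma \ref{lem:quad} need not vanish here, and we average over $k$ to separate it from $f$. Fix a nonzero smooth $g\ge0$ supported in $(-\delta^2,-\delta^2/2)$, and put
$$
\mathcal P(f)=\sum_{k\le r}\ee_n\Big[g(\xi_{h_k})\,e^{i\sum_{j<k}f(\xi_{h_j})}\Big].
$$
Let $\mathcal Q(f)$ be the same sum with the law of $(h_1,\dots,h_k)$ replaced by $Q_k$. By assumption,
\begin{equation}\label{eq:PQ}
|\mathcal P(f)-\mathcal Q(f)|\le r\|g\|_\infty\Delta_r(Y)=o(N).
\end{equation}

Under $\pp^*$, the number of points with $\xi_{h_i}\ge-\delta^2$ is a sum of independent Bernoulli variables. Its mean is at most $r/10$, by \eqref{eq:tails}. Chernoff's bound and \eqref{eq:mono} give $\mathcal P(f)=\ee_n[S_ge^{iS_f}]+o(1)$. Write $g=g_1-g_2$, with $g_1,g_2$ bounded, nondecreasing and zero to the left of $-\delta^2$. Then $\Var^*S_{g_j}\le\tr(g_j^2K)=O(N)$. Applying \eqref{eq:mono} to the positive and negative parts of $S_{g_j}-\ee^*S_{g_j}$ gives $\ee_n|S_g-\ee^*S_g|=O(\sqrt N)$. By Lemma \ref{lem:kernel}, $\ee^*S_g\asymp N$. Hence
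\begin{equation}\label{eq:P}
\mathcal P(f)=\mathcal P(0)\,\ee_ne^{iS_f}+o(N),\qquad\mathcal P(0)\asymp N .
\end{equation}

We turn to $\mathcal Q$. By \eqref{eq:chernoff} with $z=2$, the terms $k>r$ may be added to it at a cost $o(1)$. Then \eqref{eq:jan} gives
\begin{equation}\label{eq:Qdet}
\mathcal Q(f)=\sum_xg(\xi_x)\,\partial_t\det\big(1+A^f+\mathcal E_x+tV(x)\big)+o(1),
\end{equation}
where $\mathcal E_x=A_{x+1}-B_x$ and $A^f=\sum_{x'}(e^{if(\xi_{x'})}-1)V(x')$. Let $B^f=\int(e^{if(\xi_s)}-1)V(s)\,ds$. Through the Airy transform, $1+B^f$ is the compression of a multiplication operator of modulus one. So it is a contraction, and $\det(1+B^f)=\ee e^{i\Sigma_f}$. We claim that, uniformly in the $x$ appearing in \eqref{eq:Qdet},
\begin{equation}\label{eq:claims}
\|A^f-B^f\|_1=o(1),\qquad\|V(x)B^f\|_1=o(\rho),\qquad\|\mathcal E_xB^f\|_1=o(1).
\end{equation}

For the first claim, let $\eta$ be a $C^1$ function on $[-2\delta^2,2\delta^2]$. Consider the difference between $\sum_I\eta(\xi_x)V(x)$ and the corresponding integral over $[\min I-\frac12,\bar x+\frac12]$. By \eqref{eq:AP} and summation by parts, its trace norm is $O(\|\eta\|_{C^1})$. If $\eta$ is a polynomial vanishing at $\pm\delta^2$, the trace norm is $o(1)$. To see this, apply \eqref{eq:AP} to $\eta V$, noting that $\eta=O((1+|\im z|)/\sqrt n)$ on the vertical sides. Such polynomials approximate $e^{if}-1$ in $C^1$, which proves the first claim.

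Next let $|\re z-x|\le1$ and $|\im z|\le L$. The point $y(z)$ is at distance at least $cN^{2/3}$ from the set $\mathcal S=N^{2/3}Y(\operatorname{supp}f)$. So \eqref{eq:Ai} yields
$$
\|B^f\kappa_{y(z)}\|^2\le4\int_{\mathcal S}|K_{\Ai}(s,y(z))|^2ds\le CN^{-2/3}e^{C\rho|\im z|}.
$$
Since $\|\kappa_{y(z)}\|^2\le CN^{1/3}e^{C\rho|\im z|}$, we obtain $\|V(z)B^f\|_1\le C\rho N^{-1/2}e^{C\rho|\im z|}$. This gives the second claim.

For the third, represent $\mathcal E_x$ by \eqref{eq:AP}. The bound just proved handles the left side of the rectangle and the integral over $[x,x+\frac12]$. On $|\im z|\ge L/4$, the denominators make the contribution $o(1)$. On the rest of the right side, and beyond $\bar x$, $\kappa_{y(z)}$ is exponentially small in $N$. This proves \eqref{eq:claims}.

If $O$ is a contraction with $O-1$ of trace class, then $|\det(O+O')|\le e^{\|O'\|_1}$. In dimension $d$ this follows from $|\det(O+O')|\le(\|O+O'\|_1/d)^d$, and the general case follows by approximation. By Cauchy's estimate, $O'\mapsto\det(O+O')$ is therefore Lipschitz on bounded sets for the trace norm, uniformly in $O$.

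Apply this with $O=1+B^f$. For $t\in\{0,1/\rho\}$, the operator $\mathcal E_x+tV(x)$ has bounded trace norm, and \eqref{eq:claims} gives
$$
\det\big(1+A^f+\mathcal E_x+tV(x)\big)=\det\big(1+\mathcal E_x+tV(x)\big)\det(1+B^f)+o(1).
$$
The determinants are affine in $t$, so their $t$-derivatives satisfy the same relation with error $o(\rho)$. There are $O(\sqrt n)$ terms in \eqref{eq:Qdet}, and $\rho\sqrt n=\delta N$. Hence $\mathcal Q(f)=\mathcal Q(0)\,\ee e^{i\Sigma_f}+o(N)$. Together with \eqref{eq:PQ} and \eqref{eq:P}, this shows that $\ee_ne^{iS_f}-\ee e^{i\Sigma_f}\to0$. Thus $\sigma_1=\sigma_2$ for every $f$.

\step{The contradiction}
For small $\phi_0$, every real smooth density compactly supported in $(0,\phi_0)$ is of the form $d\tilde f$. By polarization, the kernels in \eqref{eq:s1} and \eqref{eq:s2} coincide:
$$
\log\frac{u_1+u_2}{u_1-u_2}=\log\frac{v_1+v_2}{v_1-v_2}-2\sin\phi_1\sin\phi_2,\qquad0<\phi_2<\phi_1<\phi_0 .
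$$
Divide by $\phi_2$ and let $\phi_2\to0$. This gives $2Y_\infty'(0)^{1/2}/u_1=1/v_1-2\sin\phi_1$. Since $\sin\phi_1=2v_1/(1+v_1^2)$, we find that $u_1$ is a rational function of $v_1$. For fixed $\phi_2$, the displayed identity then makes $\exp\big(4v_1\sin\phi_2/(1+v_1^2)\big)$ a rational function of $v_1$. But this function has an essential singularity at $v_1=i$.

This contradiction applies to every subsequence, so $\liminf\Delta_r(Y)>0$. The equivalence in Theorem \ref{theo:converse} now follows from Theorem \ref{theo:main}.
\CQFD

\section{Concluding remarks}\label{sec:remarks}

Theorems \ref{theo:main} and \ref{theo:converse} determine the range of the approximation, but not its exact rate. We do not claim that the exponent $1/3$ or the term $\log N$ is optimal. A finer centering and a second use of \eqref{eq:stein} may well improve the exponent.

The main limitation is that the letters are uniform. For general letter probabilities the Poissonized diagram is still determinantal. However, it is no longer an orthogonal polynomial ensemble, and our proofs of \eqref{eq:TV} and of Lemma \ref{lem:dep} use the symmetry of the kernel. We leave open how many rows follow the Airy law in that setting.

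\end{document}
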